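\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}^{\rm B}}
\newcommand{\E}{\mathcal{E}^{\rm B}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{\bf\Large The Bogoliubov energy of bosonic atoms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nam's expansion $Z^3e(t)+Z^2\mu(t)+o(Z^2)$ for the
Bogoliubov energy of a large bosonic atom, including his assertions about
$\mu(t)$. Bogoliubov transformations and quasi-free pure states are not needed,
and the perturbation analysis of the condensate reduces to a triangle
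inequality. We also show that Nam's upper bound on $\mu(t)$ is an equality.
\end{abstract}

\tableofcontents

\section{Bogoliubov theory}

This section contains two inequalities for the density matrices of Bogoliubov
variational theory \cite{So06,Na11}. They are all that we shall need from the
general theory.

\subsection{Density matrices}

We work in $L^2(\R^3)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$
anti-linear in the first argument. Hilbert--Schmidt operators are identified
with their kernels, and $\overline Bf:=\overline{B\overline f}$ for an operator
$B$. Let $\G$ be the set of pairs $(\gamma,\alpha)$ of bounded operators such
that
\[
\Gamma:=\begin{pmatrix}\gamma&\alpha\\ \overline\alpha&1+\overline\gamma\end{pmatrix}\ge0,
\qquad \Tr[(1-\Delta)\gamma]<\infty .
\]
In particular, $\gamma\ge0$ and $\alpha^*=\overline\alpha$. (In \cite{Na11} only
$\Tr\gamma<\infty$ is required. The additional pairs have infinite energy and do
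not affect any infimum below.) We shall use the function
\[
\tau(s):=\sqrt{s(1+s)}-s,\qquad\text{which satisfies}\quad
0\le\tau(s)\le\min\{\tfrac12,\sqrt s\}\quad\text{for }s\ge0 .
\]

\begin{lemma}[Bounds on the pairing]\label{le:pairing}
If $(\gamma,\alpha)\in\G$, then $\alpha\alpha^*\le(1+\Tr\gamma)\gamma$ and
\begin{equation}\label{eq:pairing}
(f,\gamma f)+\re(f,\alpha\overline f)\ge-(f,\tau(\gamma)f)
\qquad\text{for all }f\in L^2(\R^3).
\end{equation}
\end{lemma}

\begin{proof}
Put $Af:=\alpha\overline f$ and $S:=(1+\gamma)^{-1/2}$. Since
$\alpha^*=\overline\alpha$, we have $(f,Ag)=(g,Af)$ and $\|Af\|=\|\alpha^*f\|$.
Testing $\Gamma$ on $f\oplus\overline g$ with $g=-S^2Af$ gives
\[
0\le(f,\gamma f)+(g,(1+\gamma)g)+2\re(g,Af)=(f,\gamma f)-\|SAf\|^2 ,
\]
and the first claim follows. Now view $L^2(\R^3)$ as a real Hilbert space with
inner product $\re(\cdot,\cdot)$. There $A$ is self-adjoint, and the last
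inequality, applied to $Sf$, reads $(SAS)^2\le S\gamma S$. The square root is
operator monotone, so $-SAS\le|SAS|\le\gamma^{1/2}S$. Hence
$-A\le\sqrt{\gamma(1+\gamma)}$, which is \eqref{eq:pairing}.
\end{proof}

\begin{remark}
The first step is the Schur complement bound of \cite[Lemma 1.1]{Na11}. The
second is the standard proof of the maximality of the operator geometric mean
\cite{PW75,An78}, here applied to a real-linear operator.
\end{remark}

\subsection{Coupling to the condensate}

A pair $(\gamma,\alpha)\in\G$ is coupled to a condensate $f\in H^1(\R^3)$ by the
exchange and pairing energy
\[
I_{\gamma,\alpha}(f):=\re\iint
\frac{\gamma(x,y)\overline{f(x)}f(y)+\alpha(x,y)\overline{f(x)}\,\overline{f(y)}}{|x-y|}\,dx\,dy .
\]
This is a quadratic form in $f$ over the real numbers. The point of the next
lemma is that its lower bound does not involve the occupation of one mode, which
we are free to choose.

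\begin{lemma}[Bounds on the coupling]\label{le:coupling}
Let $(\gamma,\alpha)\in\G$, let $u$ be a unit vector and let
$P^\perp=1-\kb uu$. Then for all $f\in H^1(\R^3)$,
\[
-\sqrt{1+4\Tr[P^\perp\gamma]}\;\|f\|\,\|\nabla f\|
\le I_{\gamma,\alpha}(f)\le(1+4\Tr\gamma)\,\|f\|\,\|\nabla f\| .
\]
\end{lemma}

\begin{proof}
1. By the Cauchy--Schwarz and Hardy inequalities, every Hilbert--Schmidt kernel
$k$ satisfies
\begin{equation}\label{eq:hardy}
\iint\frac{|k(x,y)|\,|f(x)|\,|f(y)|}{|x-y|}\,dx\,dy
\le2\|k\|_{\HS}\|f\|\,\|\nabla f\| .
\end{equation}
This gives the upper bound, because $\|\gamma\|_{\HS}\le\Tr\gamma$ and, by
Lemma \ref{le:pairing}, $\|\alpha\|_{\HS}\le\frac12+\Tr\gamma$.

2. From $\tau(\gamma)^2\le\frac14$ and $\tau(\gamma)^2\le\gamma$ we get
\[
\|\tau(\gamma)\|_{\HS}^2=(u,\tau(\gamma)^2u)+\Tr[P^\perp\tau(\gamma)^2P^\perp]
\le\tfrac14+\Tr[P^\perp\gamma].
\]
Let $\chi_{z,r}$ be the indicator function of the ball with center $z$ and
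radius $r$. The Fefferman--de la Llave formula \cite{FL86} states that
\[
\frac1{|x-y|}=\int_0^\infty\!\!\int_{\R^3}\chi_{z,r}(x)\chi_{z,r}(y)\,\frac{dz\,dr}{\pi r^5}.
\]
We apply \eqref{eq:pairing} to $\chi_{z,r}f$ and integrate over $z$ and $r$;
Fubini's theorem applies by \eqref{eq:hardy}. The result is
\[
I_{\gamma,\alpha}(f)\ge-\iint\frac{\tau(\gamma)(x,y)\overline{f(x)}f(y)}{|x-y|}\,dx\,dy
\ge-2\|\tau(\gamma)\|_{\HS}\|f\|\,\|\nabla f\| .\qedhere
\]
\end{proof}

\section{Bosonic atoms}

\subsection{Introduction}

Consider bosons of charge $-1$ moving around a fixed nucleus of charge $Z>0$.
For real densities $\rho,\rho'$ and a kernel $k$, write
\[
D(\rho,\rho')=\frac12\iint\frac{\rho(x)\rho'(y)}{|x-y|}\,dx\,dy,\qquad
X(k)=\frac12\iint\frac{|k(x,y)|^2}{|x-y|}\,dx\,dy ,
\]
and recall that $D$ is positive definite. The Bogoliubov functional of
$(\gamma,\alpha)\in\G$ and $\phi\in H^1(\R^3)$ is
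\[
\E(\gamma,\alpha,\phi,Z)=\Tr\Big[\Big(-\Delta-\frac Z{|x|}\Big)\widetilde\gamma\Big]
+D(\rho_{\widetilde\gamma},\rho_{\widetilde\gamma})
+X(\gamma)+X(\alpha)+I_{\gamma,\alpha}(\phi),
\]
where $\widetilde\gamma=\gamma+\kb\phi\phi$ has density
$\rho_{\widetilde\gamma}=\rho_\gamma+|\phi|^2$. All terms are finite, since
$|x-y|^{-1}\le1-\Delta_x$ and both $\gamma^2$ and $\alpha\alpha^*$ are at most
$(1+\Tr\gamma)\gamma$. The Bogoliubov energy is
\[
E^{\rm B}(N,Z)=\inf\big\{\E(\gamma,\alpha,\phi,Z):\ \Tr\gamma+\|\phi\|^2=N\big\}.
\]

To leading order, large bosonic atoms are described by the Hartree energy
\cite{BL83}
\[
e(t)=\inf\big\{(f,(-\Delta-|x|^{-1})f)+D(|f|^2,|f|^2):\ \|f\|^2=t\big\}.
\]
Like \cite{Na11}, we take the following classical facts from \cite{Li81,Ba84}.
For $0<t<t_c\approx1.21$ one has $e'(t)<0$, and there is a unique positive
minimizer $\phi_t$. It solves $h_t\phi_t=0$, where
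\[
h_t=-\Delta-|x|^{-1}+\phi_t^2*|x|^{-1}-e'(t).
\]

We fix such a $t$ and denote by $C$ positive constants depending only on $t$.
Let $u=\phi_t/\sqrt t$, $P=\kb uu$ and $P^\perp=1-P$. Being positive, $u$ is the
non-degenerate ground state of $h_t$, while the essential spectrum starts at
$-e'(t)>0$. Therefore
\begin{equation}\label{eq:gap}
h_tP=0,\qquad P^\perp\le Ch_t .
\end{equation}
The norm $\|f\|_h:=(f,(1+h_t)f)^{1/2}$ is equivalent to the $H^1$ norm, and the
identity $(\phi_t,h_t\phi_t)=0$ can be written as
\begin{equation}\label{eq:hartree}
e(t)=te'(t)-D(\phi_t^2,\phi_t^2).
\end{equation}

The second order is governed by
$q_t(\gamma,\alpha):=\Tr[h_t\gamma]+I_{\gamma,\alpha}(\phi_t)$ and its infima
\[
\mu(t):=\inf_{(\gamma,\alpha)\in\G}q_t(\gamma,\alpha),\qquad
\widetilde\mu(t):=\inf_{(\gamma,\alpha)\in\G,\ \gamma\phi_t=0}q_t(\gamma,\alpha).
\]
The result that we shall reprove is \cite[Theorem 2.2]{Na11}.

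\begin{theorem}[Nam's energy expansion]\label{thm:main}
Let $0<t<t_c$. Then
\begin{equation}\label{eq:main}
E^{\rm B}(tZ,Z)=Z^3e(t)+Z^2\mu(t)+o(Z^2)\qquad\text{as }Z\to\infty .
\end{equation}
Moreover, the infimum $\widetilde\mu(t)$ is attained, $\widetilde\mu(t)<0$, and
\begin{equation}\label{eq:mu}
-\infty<\mu(t)\le t^{-1}e(t)-e'(t)+\widetilde\mu(t).
\end{equation}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The difficulty lies in the lower bound. One has to replace the
condensate by a multiple of $\phi_t$, although $h_t$ does not control the
occupation $(u,\gamma u)$. The proof in \cite{Na11}, which is the only one we
know of, first reduces the quadratic problems to quasi-free pure states. This
rests on the diagonalization of $\Gamma$ by Bogoliubov transformations in
infinite dimensions. It then expands $\gamma$ and $\alpha$ in eigenfunctions,
treats small and large $\Tr\gamma$ separately, and in the second case compares
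$(\gamma,\alpha)$ term by term with an auxiliary pair
\cite[Theorems 1.3 and 1.7, Lemmas 2.5 and 2.6]{Na11}.

\item[(ii)] We need none of these steps. We keep the term $X(\gamma)$, which is
dropped in \cite{Na11}, and obtain $\Tr\gamma\le CZ^{1/2}$ from it. By
Lemma \ref{le:coupling}, adding a fixed multiple of $\|\cdot\|_h^2$ turns
$I_{\gamma,\alpha}$ into the square of a seminorm. The condensate is then
replaced by means of the triangle inequality. The error in the lower bound also
improves, from $Z^{19/10}$ to $Z^{3/2}$.

\item[(iii)] From \cite{Na11} we retain the completion of the square in the
direct term, the use of the gap \eqref{eq:gap}, the projection of the condensate
onto $\phi_t$, and the rank-one trial pairs below.
\end{itemize}
\end{remark}

Theorem \ref{thm:main} is proved in the next two subsections. The last
subsection is a complement and is not used in the proof.

\subsection{The quadratic problem}

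Lemma \ref{le:coupling} and \eqref{eq:gap} give
\begin{equation}\label{eq:coercive}
I_{\gamma,\alpha}(f)\ge-C\sqrt{1+\Tr[h_t\gamma]}\;\|f\|\,\|f\|_h .
\end{equation}
Let $K$ be the operator with kernel $\phi_t(x)\phi_t(y)/|x-y|$. It is positive
definite, it is Hilbert--Schmidt by Hardy's inequality, and
$I_{\gamma,\alpha}(\phi_t)=\re\Tr[K(\gamma+\alpha)]$.

\begin{lemma}[The coefficients $\mu(t)$ and $\widetilde\mu(t)$]\label{le:mu}
The infimum $\widetilde\mu(t)$ is attained and negative, and \eqref{eq:mu}
holds. In particular, $\mu(t)<0$.
\end{lemma}

\begin{proof}
1. By \eqref{eq:coercive} we have
$q_t(\gamma,\alpha)\ge\Tr[h_t\gamma]-C\sqrt{1+\Tr[h_t\gamma]}$. Thus $\mu(t)$ is
finite, and $\Tr[h_t\gamma_n]$ is bounded along a minimizing sequence
$(\gamma_n,\alpha_n)$ for $\widetilde\mu(t)$. So is
$\Tr\gamma_n=\Tr[P^\perp\gamma_n]$. By Lemma \ref{le:pairing}, a subsequence
converges weakly in the Hilbert--Schmidt class. The conditions $\Gamma\ge0$ and
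$\gamma\phi_t=0$ pass to the limit, as does $\Tr[K(\gamma+\alpha)]$. The traces
$\Tr\gamma$ and $\Tr[h_t\gamma]$ are lower semicontinuous by Fatou's lemma.
Hence the limit is a minimizer.

2. For a real unit vector $w\in H^1(\R^3)$ and $\lambda>0$, the pair
$\gamma_{w,\lambda}=\lambda\kb ww$,
$\alpha_{w,\lambda}=-\sqrt{\lambda(1+\lambda)}\,\kb ww$ belongs to $\G$, and
\[
q_t(\gamma_{w,\lambda},\alpha_{w,\lambda})=\lambda(w,h_tw)-\tau(\lambda)(w,Kw).
\]
This is negative for small $\lambda$, since $\tau(\lambda)\sim\sqrt\lambda$.
Choosing $w\perp u$ shows that $\widetilde\mu(t)<0$.

3. Let $(\gamma',\alpha')$ be a minimizer for $\widetilde\mu(t)$. By
Lemma \ref{le:pairing}, $(\alpha')^*u=0$, and hence also $\alpha'u=0$ because
$u$ is real. Therefore
$(\gamma'+\gamma_{u,\lambda},\alpha'+\alpha_{u,\lambda})$ is a direct sum and
belongs to $\G$. It gives $\mu(t)\le\widetilde\mu(t)-\tau(\lambda)(u,Ku)$. As
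$\lambda\to\infty$ we have $\tau(\lambda)\to\frac12$, and by \eqref{eq:hartree}
\[
-\tfrac12(u,Ku)=-t^{-1}D(\phi_t^2,\phi_t^2)=t^{-1}e(t)-e'(t).\qedhere
\]
\end{proof}

\subsection{The energy expansion}

It remains to prove \eqref{eq:main}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write the trial states for $E^{\rm B}(tZ,Z)$ as
$\gamma_Z(x,y)=Z^3\gamma(Zx,Zy)$, $\alpha_Z(x,y)=Z^3\alpha(Zx,Zy)$ and
$\phi_Z(x)=Z^2\phi(Zx)$, where $(\gamma,\alpha)\in\G$ and
\begin{equation}\label{eq:constraint}
\|\phi\|^2+Z^{-1}\Tr\gamma=t .
\end{equation}
Put $\sigma=|\phi|^2+Z^{-1}\rho_\gamma-\phi_t^2$ and $I=I_{\gamma,\alpha}$. The
direct term equals $Z^3D(\phi_t^2+\sigma,\phi_t^2+\sigma)$. Expanding it, and
using \eqref{eq:hartree} and \eqref{eq:constraint}, we obtain the identity
\begin{equation}\label{eq:F}
\begin{split}
F&:=Z^{-2}\big(\E(\gamma_Z,\alpha_Z,\phi_Z,Z)-Z^3e(t)\big)\\
&\phantom{:}=\Tr[h_t\gamma]+I(\phi)+Z(\phi,h_t\phi)+ZD(\sigma,\sigma)
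+\frac{X(\gamma)+X(\alpha)}Z .
\end{split}
\end{equation}
Only the term $I(\phi)$ can be negative. We must show that $\inf F\to\mu(t)$.

\medskip
\noindent{\bf Upper bound.}
Fix $(\gamma,\alpha)\in\G$ and, for large $Z$, take
$\phi=(1-\Tr\gamma/(tZ))^{1/2}\phi_t$. Then \eqref{eq:constraint} holds,
$h_t\phi=0$ and $\sigma=Z^{-1}(\rho_\gamma-u^2\Tr\gamma)$. Thus
$F=q_t(\gamma,\alpha)+O(Z^{-1})$. Since the pair was arbitrary,
$\limsup_{Z\to\infty}\inf F\le\mu(t)$.

\medskip
\noindent{\bf Lower bound.}
We show that $F\ge\mu(t)-CZ^{-1/2}$ for large $Z$. As $\mu(t)<0$, we may assume
that $F\le0$, and then $I(\phi)\le0$.

1. Let $a=(\phi,h_t\phi)$ and $R=\Tr[h_t\gamma]+Za+Z^{-1}X(\gamma)$. We have
$\|\phi\|^2\le t$ and $\|\phi\|_h^2\le t+R/Z$. Hence \eqref{eq:F} and
\eqref{eq:coercive} yield
\[
1+R\le1-I(\phi)\le C\sqrt{(1+R)(1+R/Z)} .
\]
So $1+R\le C(1+R/Z)$, which means that $R\le C$ for large $Z$.

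Next, let $w$ be the multiple of the indicator function of the unit ball for
which $(u,w)=1$. By the Cauchy--Schwarz inequality,
\[
(w,\gamma w)^2\le2X(\gamma)\iint|x-y|\,w(x)^2w(y)^2\,dx\,dy\le CZ .
\]
Since $u=w-P^\perp w$ and $\Tr[P^\perp\gamma]\le CR\le C$, it follows that
\[
\Tr\gamma=(u,\gamma u)+\Tr[P^\perp\gamma]
\le2(w,\gamma w)+C\Tr[P^\perp\gamma]\le CZ^{1/2}.
\]

2. By step 1 and Lemma \ref{le:coupling}, there is a constant $M$, depending
only on $t$, such that the real quadratic form $p(f):=I(f)+M\|f\|_h^2$ satisfies
\[
0\le p(f)\le CZ^{1/2}\|f\|_h^2\qquad\text{for all }f\in H^1(\R^3).
\]
In particular, $\sqrt p$ is a seminorm. We have $p(\phi)\le C$, because
$I(\phi)\le0$. Moreover, by \eqref{eq:gap},
\[
\|\phi\|_h^2-\|P\phi\|_h^2=\|P^\perp\phi\|_h^2\le Ca,
\qquad\text{so that}\qquad p(P^\perp\phi)\le CZ^{1/2}a .
\]
The triangle inequality $\sqrt{p(P\phi)}\le\sqrt{p(\phi)}+\sqrt{p(P^\perp\phi)}$
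now gives, for large $Z$,
\begin{equation}\label{eq:replace}
\begin{split}
I(P\phi)-I(\phi)
&\le2\sqrt{p(\phi)\,p(P^\perp\phi)}+p(P^\perp\phi)+M\|P^\perp\phi\|_h^2\\
&\le CZ^{1/4}\sqrt a+CZ^{1/2}a\le Za+CZ^{-1/2}.
\end{split}
\end{equation}

3. Write $P\phi=ce^{i\theta}\phi_t$ with $0\le c\le1$. The pair
$(\gamma,e^{-2i\theta}\alpha)$ belongs to $\G$, so
\[
\Tr[h_t\gamma]+I(P\phi)
=(1-c^2)\Tr[h_t\gamma]+c^2q_t(\gamma,e^{-2i\theta}\alpha)\ge c^2\mu(t)\ge\mu(t).
\]
Together with \eqref{eq:F} and \eqref{eq:replace}, this shows that
\[
F\ge\Tr[h_t\gamma]+I(\phi)+Za\ge\mu(t)-CZ^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Relation to the quantum energy}

Nam conjectured that $\mu(t)$ also gives the second order of the $N$-body ground
state energy. That order was determined by Lewin, Nam, Serfaty and Solovej
\cite{LNSS15}, following work of Seiringer \cite{Se11} and Grech--Seiringer
\cite{GS13} on bounded interactions. The quadratic Hamiltonian in \cite{LNSS15}
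involves only the modes orthogonal to $\phi_t$, and so corresponds to
$\widetilde\mu(t)$. The two descriptions are linked by the following identity,
which is left open in the remark after \cite[Theorem 2.2]{Na11}. It is also what
the trace formula in \cite[Theorem 1]{GS13} suggests.

\begin{theorem}[Contribution of the zero mode]
For $0<t<t_c$ we have $\mu(t)=t^{-1}e(t)-e'(t)+\widetilde\mu(t)$.
\end{theorem}

\begin{proof}
1. By Lemma \ref{le:mu} and its proof, it suffices to show that
$q_t(\gamma,\alpha)\ge\widetilde\mu(t)-\frac12(u,Ku)$ on $\G$. Averaging with
$(\overline\gamma,\overline\alpha)$, we may assume that $\gamma$ and $\alpha$
are real and symmetric. For such operators put $B_\pm=\gamma\pm\alpha+\frac12$.
Testing $\Gamma$ on $(f+g)\oplus(f-g)$ shows that $\Gamma\ge0$ is equivalent to
\begin{equation}\label{eq:uncertainty}
(f,B_+f)+(g,B_-g)\ge\re(f,g)\qquad\text{for all }f,g .
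\end{equation}

2. Let $L=h_t+2K\ge0$. By \eqref{eq:gap} there is a real $v\in H^1(\R^3)$ with
$v\perp u$ and $P^\perp L(u-v)=0$. Put $\beta=(u,B_+u)\ge0$ and $b=P^\perp B_+u$;
note that $b\in H^1(\R^3)$ by Lemma \ref{le:pairing}. Define
\begin{gather*}
W=\kb vb+\kb bv+\beta\kb vv,\\
\gamma'=P^\perp\gamma P^\perp+\tfrac12W,\qquad
\alpha'=P^\perp\alpha P^\perp+\tfrac12W .
\end{gather*}
Both $\gamma'$ and $\alpha'$ vanish on $u$. For $f,g\perp u$, the inequality
\eqref{eq:uncertainty} for $(\gamma',\alpha')$ is precisely
\eqref{eq:uncertainty} for $(\gamma,\alpha)$ with $f$ replaced by $f+(v,f)u$.
Hence $(\gamma',\alpha')\in\G$ and $q_t(\gamma',\alpha')\ge\widetilde\mu(t)$.

3. With $q^\perp=q_t(P^\perp\gamma P^\perp,P^\perp\alpha P^\perp)$ we have
\begin{align*}
q_t(\gamma,\alpha)&=q^\perp+(b,Lu)+\tfrac\beta2(u,Lu)-\tfrac12(u,Ku),\\
q_t(\gamma',\alpha')&=q^\perp+(b,Lv)+\tfrac\beta2(v,Lv).
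\end{align*}
The choice of $v$ gives $(b,Lu)=(b,Lv)$ and
$(u,Lu)-(v,Lv)=(u-v,L(u-v))\ge0$. Therefore
$q_t(\gamma,\alpha)\ge q_t(\gamma',\alpha')-\frac12(u,Ku)$.
\end{proof}

\end{document}
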